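\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,geometry}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}

\newcommand{\ov}{\overline}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\sO}{\mathcal O}
\newcommand{\sS}{\mathcal S}
\newcommand{\sT}{\mathcal T}
\newcommand{\sX}{\mathcal X}
\newcommand{\mA}{\mathscr A}
\newcommand{\mB}{\mathscr B}
\newcommand{\mD}{\mathscr D}
\newcommand{\mH}{\mathscr H}
\newcommand{\mY}{\mathscr Y}
\newcommand{\arho}{\widehat\rho}
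\newcommand{\ac}{\widehat c}
\newcommand{\adeg}{\widehat{\deg}}
\newcommand{\aCH}{\widehat{\mathrm{CH}}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\divi}{div}
\DeclareMathOperator{\Spec}{Spec}

\title{Arithmetic bundle BKK by cutting and dilation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Hultberg's arithmetic bundle BKK theorem, which
expresses arithmetic intersection numbers on a toric bundle as integrals over
a polytope. The difference between the two sides of the formula is additive
when the polytope is cut along a hyperplane and, by induction, invariant under
translation. Cutting a large dilate into unit cubes shows that the difference
grows too slowly for its degree of homogeneity, so it vanishes.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be an extension of an abelian variety $A$ by a split torus over a
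global field. To attach a height to $G$ one first has to compactify it, and a
natural way to do so is to replace each fibre of $G\to A$ by a toric variety.
The result is a toric bundle. Chambert-Loir \cite{CL} computed its height when
the fibre is a projective space. Working with the adelic torsors of
\cite{CLT}, Hultberg \cite{Hul} found a formula for arithmetic intersection
numbers on general toric bundles. The aim of this article is a simpler proof
of that formula.

Let $K$ be a number field or the function field of a geometrically irreducible
projective curve, and let $\sS$ be the spectrum of the ring of integers or the
regular projective curve. Let $B$ be a smooth projective variety of dimension
$g$ over $K$ with a flat projective model $\mB$ over $\sS$. Consider a split
torus of dimension $t$ with character lattice $M$ and cocharacter lattice $N$.
An integrable torus bundle on $B$ assigns to each $m\in M$ an integrable
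adelic line bundle $\ac(m)$, additively in $m$. Together with a smooth
projective fan $\Sigma$ in $N_\R$ it defines a toric bundle
$\pi\colon\sX\to B$.

Let $\Delta\subset M_\R$ be a rational polytope whose normal fan is refined by
$\Sigma$. Equip it with continuous concave roof functions $\theta_v$, one for
each place and almost all zero. Put $\theta=\sum_v n_v\theta_v$, where the
$n_v$ are the weights in the product formula. The datum
$\ov\Delta=(\Delta,(\theta_v))$ defines an adelic divisor $\arho(\ov\Delta)$
on $\sX$, which is written out in Section~\ref{sec:toric}.

\subsection{Statement of results}

We write $A^*(\mB)$ for operational arithmetic Chow cohomology, and $[\infty]$
for the zero divisor with constant Green's functions that gives every point
height $1$. The measure $dm$ gives $M$ covolume $1$.

\begin{mainthm}[Hultberg {\cite[\S1.1]{Hul}}]\label{thm:main}
Let $i\ge0$ and $\gamma\in A^{g+1-i}(\mB)$. Then both sides of
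\[
 i!\,\arho(\ov\Delta)^{t+i}\,\pi^*\gamma
 =(t+i)!\int_\Delta\bigl(\ac(m)+\theta(m)[\infty]\bigr)^i\gamma\,dm
\]
are well-defined, and they are equal.
\end{mainthm}

When $B$ is a point this is the height formula of Burgos Gil, Philippon and
Sombra \cite[Theorem 5.2.5]{BPS}. Its topological counterpart is due to
Hofscheier, Khovanskii and Monin \cite[Theorem 4.1]{HKM}, and the proof in
\cite{Hul} adapts theirs. It first shows that both sides are polynomials on a
space of virtual adelic polytopes, using an arithmetic version of the convex
chains of \cite{PK}. It then compares their derivatives of order $t+1$ along
the rays of an adelic fan, by computation in the squarefree case and by a
further induction otherwise. We know of no other proof for general $\gamma$.

We argue instead with the difference $E$ of the two sides. It is additive when
$\Delta$ is cut along a hyperplane, because divisors with disjoint supports
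have product zero. It is invariant under translation, by the binomial theorem
and induction on $i$. Cutting $k\Delta$ along the unit grid therefore gives
$E(k\ov\Delta)=o(k^{t+1})$. But $E(k\ov\Delta)=k^{t+i}E(\ov\Delta)$, so
$E(\ov\Delta)=0$ for $i\ge1$. The case $i=0$ is the classical formula for the
degree of a toric variety. The argument treats all concave roof functions and
all places at once. It needs no adelic fans, toric models, convex chains or
derivatives, and polynomiality of the integral comes out as a consequence.

Several ingredients have precedents. The growth estimate is a crude variant of
McMullen's theorem on translation invariant valuations \cite{McM}. Additivity
combines an identity of Sallee \cite{Sal} with an arithmetic analogue of
B{\l}ocki's formula for the Monge--Amp\`ere measure of a maximum \cite{Blo},
which Alesker used to construct valuations, see \cite{Ale}. Vanishing
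statements for disjoint toric divisors appear in \cite[Proposition 4.1]{CL}
and \cite[\S3.5]{Hul}. The translation step occurs in infinitesimal form in
\cite[Lemma 6.5]{HKM} and \cite[\S5.4]{Hul}.

\begin{remark}
We also prove that the intersection numbers exist, so that only definitions
are taken from \cite{Hul}. For this part we follow the outline of
\cite[\S\S2.4, 3.3]{Hul}, which rests on the limit argument of \cite{Zha} and
on \cite{FL}. We add an alteration to handle operational classes on singular
fibres. A general intersection theory of adelic cycles, also based on degree
bounds for effective cycles, is developed in \cite{Gao} and is not needed
here.
\end{remark}

\subsection{Organization of the article}

Section~\ref{sec:prelim} constructs the intersection numbers and studies
maxima of semipositive divisors. Nothing in it is toric.
Section~\ref{sec:toric} describes $\arho$ and proves additivity under cuts.
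Theorem~\ref{thm:main} is proved in Section~\ref{sec:bkk}, and
Section~\ref{sec:cons} records its consequences for heights and mixed
intersection numbers. A reader who grants the existence and the formal
properties of the intersection numbers may start at Section~\ref{sec:max}.

\section{Preliminaries}\label{sec:prelim}

Divisors and line bundles have rational coefficients. In this section $Y$ is a
smooth projective variety over $K$ with a morphism $p\colon Y\to B$. Over a
function field, everything said about archimedean places is to be ignored.

\subsection{Adelic divisors}

A \emph{model} of $Y$ is a flat projective $\sS$-scheme $\mY$ with generic
fibre $Y$ such that $p$ extends to $\mY\to\mB$. Any finitely many flat
projective $\sS$-schemes with generic fibre $Y$ are dominated by a normal
model.

We write adelic divisors as $\ov D=(D,(\varphi_v))$, where $\varphi_v$ is the
Green's function on $Y_v^{\mathrm{an}}$. We call $\ov D$ a \emph{model
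divisor} if its metrics are smooth at the archimedean places and are induced
at the other places by a $\Q$-Cartier divisor $\mD$ on a model. A model
divisor is \emph{relatively nef} if its curvature forms are semipositive and
$\mD$ has non-negative degree on vertical curves. Every model divisor is a
difference of two relatively nef ones.

Fix a non-empty finite set $V$ of places containing the archimedean ones. If
$D=D'$ and $\varphi_v=\varphi'_v$ for all $v\notin V$, put
\[
 \dist(\ov D,\ov D{}')=\max_{v\in V}\,\sup|\varphi_v-\varphi'_v|.
\]
Otherwise the distance is infinite. Limits of relatively nef model divisors
are called \emph{semipositive}. They form a closed convex cone, and their
differences are called \emph{integrable}. In the usual definition \cite{Zha}
the set $V$ may depend on the divisor. Theorem~\ref{thm:main} involves only
finitely many data, so we choose one $V$ that serves for all of them. In
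particular $\theta_v=0$ for $v\notin V$. Enlarging $V$ will not change any
intersection number.

For $a\in\R^V$ let $[a]$ be the zero divisor with constant Green's functions
$a_v$, and put $\deg a=\sum n_va_v$. The divisor $[a]$ is semipositive, and
$[\infty]=[a]$ for some $a$ of degree $1$. Arithmetic degrees are normalized
with the same weights $n_v$.

\subsection{Operational classes}

The group $\aCH_j(\mY)$ consists of classes of pairs $\alpha=(Z,\eta)$, where
$Z$ is a $j$-cycle and $\eta$ is a current for which
$\omega(\alpha)=dd^c\eta+\delta_Z$ is smooth. Model divisors act on
$\aCH_*(\mY)_\Q$ by commuting operators. These depend only on the associated
hermitian line bundles, commute with flat pullback and satisfy the projection
formula, see \cite[\S2.4]{GS}. If $\ov D$ has curvature $\omega_{\ov D}$ and
no component of $Z$ lies in the support of $\mD$, then
\begin{equation}\label{eq:c1}
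 \ov D\cdot(Z,\eta)=(\mD\cdot Z,\ \varphi\,\delta_Z+\omega_{\ov D}\wedge\eta).
\end{equation}

By definition \cite[\S2.4]{Hul}, a class $\gamma\in A^r(\mB)$ acts on the
arithmetic Chow groups of all projective $\mB$-schemes with smooth generic
fibre, lowering dimension by $r$. For schemes over a closed point of $\sS$
these are the ordinary Chow groups. The operators $\gamma\cap{}$ commute
\begin{enumerate}
\item[(A1)] with pushforward along proper maps that are smooth on generic
fibres and, on fundamental classes, along all proper maps;
\item[(A2)] with pullback along flat maps and lci maps.
\end{enumerate}
We fix such a class $\gamma$, and a relatively ample line bundle $\mH$ on
$\mB$.

\begin{lemma}\label{lem:degree}
For each non-archimedean place $v$ there is a constant $C_v$ such that
$|\deg(\gamma\cap Z)|\le C_v\deg(\mH^r\cdot Z)$ for all effective $r$-cycles
$Z$ on the special fibre $\mB_v$.
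\end{lemma}

\begin{proof}
We prove such a bound for the subvarieties $Z$ of each integral closed
subscheme $W\subset\mB_v$, by induction on $\dim W$. By
\cite[Theorem 4.1, Remark 4.2]{dJ} there is a generically finite surjection
$f\colon W'\to W$, where $W'$ is a smooth projective variety over a finite
extension of the residue field. Let $H'$ be ample on $W'$.

For a subvariety $Z'\subset W'$, apply (A2) to the flat projection
$W'\times Z'\to W'$ and to the graph $Z'\to W'\times Z'$, which is a regular
embedding. This gives $\gamma\cap[Z']=(\gamma\cap[W'])\cdot[Z']$. So
$\deg(\gamma\cap[Z'])$ is a linear function of the numerical class of $Z'$
over the algebraic closure. The space of numerical classes of $r$-cycles is
finite-dimensional and has a norm that equals the $H'$-degree on effective
classes \cite[Theorem 1.4]{FL}. Hence
$|\deg(\gamma\cap[Z'])|\le C\deg(H'^r\cdot Z')$ with $C$ independent of $Z'$.

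As $f^*\mH$ is big, $bf^*\mH-H'$ is linearly equivalent to an effective
divisor $R$ for some $b>0$. The induction hypothesis covers the subvarieties
of $f(R)$. Any other $Z$ is the image of an $r$-dimensional subvariety
$Z'\not\subset R$. Since $H'$ and $f^*\mH$ are nef and $R|_{Z'}$ is effective,
$\deg(H'^r\cdot Z')\le b^r\deg(f^*\mH^r\cdot Z')$. Push forward by (A1) and
divide by the degree of $Z'\to Z$.
\end{proof}

\subsection{Arithmetic intersections}

Put $n=\dim Y+1-r$. For model divisors defined on $\mY$ set
\[
 \ov D_1\cdots\ov D_n\,p^*\gamma
 =\adeg\bigl(\ov D_1\cdots\ov D_n\cdot(\gamma\cap[\mY])\bigr).
\]
By (A1) this does not depend on $\mY$.

\begin{proposition}\label{prop:pairing}
This pairing has a unique symmetric multilinear extension to integrable
divisors such that
\begin{equation}\label{eq:lip}
 \bigl|\ov D_1\cdots\ov D_n\,p^*\gamma-\ov D{}'_1\cdots\ov D{}'_n\,p^*\gamma\bigr|
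 \le C\max_j\dist(\ov D_j,\ov D{}'_j)
\end{equation}
for semipositive $\ov D_j,\ov D{}'_j$, where $C$ depends only on $p$,
$\gamma$, $V$ and the underlying divisors $D_j$.
\end{proposition}

\begin{proof}
It suffices to prove \eqref{eq:lip} for relatively nef model divisors. The
pairing then extends to semipositive divisors by continuity and to integrable
ones by linearity. Changing one factor at a time, we have to bound
$(\ov D_1-\ov D{}'_1)\ov D_2\cdots\ov D_n\,p^*\gamma$. Write
$\ov D_1-\ov D{}'_1=(0,(f_v))$ and work on a normal model $\mY$. The number is
a sum of contributions of the places $v\in V$, and we bound each of them by a
multiple of $\sup|f_v|$.

Let $v$ be archimedean. Its contribution is a fixed multiple of
$\int f_v\,\Omega\wedge\omega$, where
$\Omega=\omega_{\ov D_2}\wedge\dots\wedge\omega_{\ov D_n}$ and
$\omega=\omega(\gamma\cap[\mY])$. By (A1) the form $\omega$ does not depend on
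$\mY$. Fix a K\"ahler form $\kappa$. By compactness there is a $C$ such that
the forms $C\kappa^r\pm\omega$ are non-negative on all complex tangent
$r$-planes. As $\Omega$ is a product of semipositive $(1,1)$-forms,
$|\Omega\wedge\omega|\le C\,\Omega\wedge\kappa^r$. The integral of
$\Omega\wedge\kappa^r$ depends only on $D_2,\dots,D_n$.

Let $v$ be non-archimedean, with uniformizer $\varpi$. Write the special fibre
as $\sum b_W[W]$ and the part of $\mD_1-\mD'_1$ over $v$ as $\sum a_W[W]$.
Evaluating $f_v$ at the point of $Y_v^{\mathrm{an}}$ defined by $W$ gives
$|a_W|\le b_W\sup|f_v|/\log|\varpi|_v^{-1}$. By (A1) and (A2), $\gamma$
commutes with intersection by vertical effective Cartier divisors, on $\mY$
and on its vertical subvarieties, and hence by differences of such divisors.
So the contribution of $v$ is a fixed multiple of
\[
 \sum_W a_W\deg(\gamma\cap p_*z_W),\qquad z_W=\mD_2\cdots\mD_n\cdot[W].
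\]
If the $\mD_j$ are relatively ample, then $z_W$ is represented by an effective
cycle, and Lemma~\ref{lem:degree} gives
$|\deg(\gamma\cap p_*z_W)|\le C_v\deg(p^*\mH^r\cdot z_W)$. This inequality
passes to the limit and so holds for relatively nef $\mD_j$. Finally,
$\sum b_W\deg(p^*\mH^r\cdot z_W)$ equals the degree of
$p^*\mH^r\cdot D_2\cdots D_n$ on $Y$, by flatness.
\end{proof}

A \emph{test class of dimension $i$} is a formal product
$\beta=\ov L_1\cdots\ov L_l\,\gamma$, where the $\ov L_j$ are integrable on
$B$ and $i=g+1-r-l$. We allow $i<0$. A test class of dimension $0$ has a
numerical value, which we also denote by $\beta$.

\begin{proposition}\label{prop:formal}
The pairing has the following properties.
\begin{enumerate}
\item It is invariant under pullback along a birational morphism $Y'\to Y$ of
smooth projective varieties.
\item In any intersection number, $[a]$ may be replaced by $(\deg a)[\infty]$,
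and $[\infty]^2$ by $0$.
\item Let $p$ be smooth of relative dimension $t$, let $\ov D$ be integrable
on $Y$, and let $\beta$ be a test class of dimension $i$ with $-t\le i\le0$.
Then $\ov D{}^{t+i}p^*\beta=0$ if $i<0$. If $i=0$, then
$\ov D{}^{t}p^*\beta=d\cdot\beta$, where $d$ is the degree of $D^t$ on the
fibres of $p$.
\end{enumerate}
\end{proposition}

\begin{proof}
By continuity it is enough to compute with model divisors. Then (1) follows
from (A1) and the projection formula. For (2), use that
$\adeg([a]\cdot\alpha)=\deg a\cdot\deg(\alpha|_Y)$ for
$\alpha\in\aCH_1(\mY)$.

For (3), choose a morphism of models $p\colon\mY\to\mB'$ on which all divisors
are defined. It becomes flat after blowing up $\mB'$ away from its generic
fibre and taking the strict transform \cite[I, Th\'eor\`eme 5.2.2]{RG}. By
(A2), the number in question is then $\adeg(\ov D{}^{t+i}\cdot p^*\alpha)$ with
$\alpha=\ov L_1\cdots\ov L_l\cdot(\gamma\cap[\mB'])\in\aCH_i(\mB')_\Q$. For
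$i<0$ this group is zero. For $i=0$ it is generated by closed points and by
pairs $(0,\eta)$ with $\eta$ a smooth form of top degree. The claim holds for
the former because the degree on the fibres is constant, and for the latter by
Fubini's theorem.
\end{proof}

\subsection{Maxima of semipositive divisors}\label{sec:max}

For a homogeneous polynomial $Q$ in integrable divisors on $Y$, we write
$Q\equiv0$ if all intersection numbers of $Q$ with further integrable divisors
and $p^*\gamma$ vanish.

\begin{lemma}\label{lem:max}
Let $\ov D_j=(D_j,(\varphi_{j,v}))$, $1\le j\le s$, be semipositive. Let $D$
be a divisor such that the $D-D_j$ are effective and have no common point.
\begin{enumerate}
\item The adelic divisor $\ov D=(D,(\max_j\varphi_{j,v}))$ is semipositive.
\item If $s=2$, then $(\ov D-\ov D_1)(\ov D-\ov D_2)\equiv0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The two assertions together pass to limits, by \eqref{eq:lip}. So we may
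assume that the $\ov D_j$, and the further factors in (2), are relatively nef
model divisors on one model. After scaling, $D$ and the $\mD_j$ are Cartier.

(1) The fractional ideal $\sum_j\sO(\mD_j)$ restricts to $\sO(D)$ on $Y$.
Blowing it up gives a model $\mY$ on which it becomes an invertible sheaf
$\sO(\mD)$. The divisors $\mA_j=\mD-\mD_j$ on $\mY$ are effective and have no
common point. Hence $\mD$ induces $\max_j\varphi_{j,v}$ at each
non-archimedean place. Every vertical curve lies outside some $\mA_j$
generically, so $\mD=\mD_j+\mA_j$ has non-negative degree on it.

At the archimedean places we use the regularized maximum $\mu_\epsilon$, the
convolution of $\max\colon\R^s\to\R$ with an even smooth probability density
supported in $[-\epsilon,\epsilon]^s$, cf.\ \cite[I.5.18]{Dem}. It is smooth,
convex, non-decreasing in each variable and within $\epsilon$ of $\max$. It
commutes with adding a constant to all variables, and it ignores variables
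that are more than $2\epsilon$ below the largest. If $f$ is a local equation
of $D$, the functions $\varphi_j+\log|f|$ are plurisubharmonic and are smooth
where they are finite. At each point one of them is finite. Therefore
$\mu_\epsilon(\varphi_1,\dots,\varphi_s)+\log|f|$ is smooth and
plurisubharmonic. We obtain relatively nef model divisors that converge to
$\ov D$ as $\epsilon\to0$.

(2) Let $\ov D{}'$ and $\ov D{}''$ be $\mD$ with the archimedean Green's
functions $\mu_\epsilon(\varphi_1,\varphi_2-3\epsilon)$ and
$\mu_\epsilon(\varphi_1-3\epsilon,\varphi_2)$. They too are relatively nef and
converge to $\ov D$. So it suffices to show that
$\ov A_1=\ov D{}'-\ov D_1$ and $\ov A_2=\ov D{}''-\ov D_2$ satisfy
$\ov A_1\cdot\ov A_2\cdot(Z,\eta)=0$ for every arithmetic cycle $(Z,\eta)$.

The divisors $\mA_1$ and $\mA_2$ are disjoint, so $\varphi_2-\varphi_1$
extends to a continuous map $Y(\C)\to[-\infty,\infty]$. We have
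$\mu_\epsilon(x,y)=\max(x,y)$ for $|x-y|\ge2\epsilon$. Hence the Green's
functions and curvature forms of $\ov A_1$ and $\ov A_2$ are supported in the
disjoint closed sets
\[
 U_1=\{\varphi_2-\varphi_1\ge\epsilon\}\supset\mA_1(\C)
 \quad\text{and}\quad
 U_2=\{\varphi_2-\varphi_1\le-\epsilon\}\supset\mA_2(\C).
\]
By linearity we may take $Z$ to be zero or integral, and in the latter case
not contained in $\mA_2$, by symmetry. By \eqref{eq:c1},
$\ov A_2\cdot(Z,\eta)$ consists of a cycle on $\mA_2$ and a current supported
in $U_2$. By \eqref{eq:c1} again, $\ov A_1$ annihilates it.
\end{proof}

\section{Toric bundles}\label{sec:toric}

\subsection{The divisor of an adelic polytope}

Let $\sT(m)$ be the line bundle underlying $\ac(m)$. The torus bundle
$\sT=\Spec_B\bigoplus_{m\in M}\sT(m)$ is a dense open subset of $\sX$. Over
$\sT$ the line bundle $\pi^*\sT(m)$ has a tautological trivializing section
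$s_m$, which equals $\chi^{-m}$ in any local trivialization of $\sT$. Define
$u_v\colon\sT_v^{\mathrm{an}}\to N_\R$ by
\[
 \langle m,u_v\rangle=-\log\|s_m\|_v .
\]
The adelic divisor $\arho(m)=(\divi s_m,(\langle m,u_v\rangle))$ represents
$\pi^*\ac(m)$. It is linear in $m$, so it makes sense for $m\in M_\Q$.

\begin{definition}
In this article an \emph{adelic polytope} $\ov P=(P,(\theta_v))$ is a
non-empty rational polytope $P\subset M_\R$ of any dimension, with continuous
concave functions $\theta_v\colon P\to\R$ that vanish for $v\notin V$. We put
$\|\ov P\|=\max_v\sup|\theta_v|$. Subpolytopes of $P$ carry the restricted
roof functions. For an integer $k\ge1$ and $(m,a)\in M\times\R^V$, the dilate
and the translate of $\ov P$ are
\[
 k\ov P=\bigl(kP,(k\theta_v(\cdot/k))\bigr),\qquad
 \ov P+(m,a)=\bigl(P+m,(\theta_v(\cdot-m)+a_v)\bigr).
\]
\end{definition}

Put $h_P(w)=\max_{m\in P}\langle m,-w\rangle$. Suppose that $\Sigma$ refines
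the normal fan of $P$, which means that $h_P$ is linear on its cones. Let
$\sX_w$ be the boundary divisor that belongs to a primitive ray generator $w$
of $\Sigma$. Then
\begin{equation}\label{eq:rho}
 \rho(P)=\sum_w h_P(w)\,\sX_w,\qquad
 \arho(\ov P)=\Bigl(\rho(P),\
 \bigl(\max_{m\in P}\{\langle m,u_v\rangle+\theta_v(m)\}\bigr)_v\Bigr).
\end{equation}
This is the definition of \cite[\S3.3]{Hul} in explicit form. Indeed, if a
fibre is identified with the toric variety by a trivialization of norm one,
then \eqref{eq:rho} becomes the metrized toric divisor of \cite{BPS} with
polytope $P$ and roof function $\theta_v$. From \eqref{eq:rho} we read off
\begin{equation}\label{eq:rules}
 \arho(k\ov P)=k\,\arho(\ov P),\qquad
 \arho(\ov P+(m,a))=\arho(\ov P)+\arho(m)+[a].
\end{equation}

\begin{lemma}\label{lem:integrable}
For each $P$ there is a semipositive divisor $\ov H$ on $B$ such that
$\arho(\ov Q)+\pi^*\ov H$ is semipositive for every adelic polytope $\ov Q$
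with $Q\subset P$ whose normal fan is refined by $\Sigma$. In particular,
$\arho(\ov P)$ is integrable.
\end{lemma}

\begin{proof}
Choose a basis $e_1,\dots,e_t$ of $M$ and an integer $b$ with
$P\subset[-b,b]^t$. Represent $\ac(e_j)$ by a difference
$\ov H{}^+_j-\ov H{}^-_j$ of semipositive divisors, and put
$\ov H=b\sum_j(\ov H{}^+_j+\ov H{}^-_j)$. Let $\theta_v$ be the roof functions
of $\ov Q$. For each rational $m\in Q$ the divisor
$\arho(m)+[(\theta_v(m))_v]+\pi^*\ov H$ is semipositive.

Let $m$ run over the vertices of a rational triangulation of $Q$. The divisors
$\rho(Q)-\divi s_m$ are effective, and on the chart of each cone of $\Sigma$
one of them is zero. By Lemma~\ref{lem:max}(1), $\arho(\ov Q)+\pi^*\ov H$
becomes semipositive if the maximum in \eqref{eq:rho} is restricted to these
$m$. A linear function on a simplex attains its maximum at a vertex. So the
restriction changes the maximum by at most the largest oscillation of
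$\theta_v$ on a simplex, which tends to zero with the mesh of the
triangulation.
\end{proof}

Formula \eqref{eq:rho} is compatible with pullback under refinement of
$\Sigma$. By Proposition~\ref{prop:formal}(1), intersection numbers do not
depend on the fan. Whenever finitely many polytopes are considered together,
we tacitly use a smooth projective fan that refines all their normal fans.

\subsection{Cutting along a hyperplane}

A \emph{cut} of $\ov P$ is given by a rational affine function $\ell$ on
$M_\R$ with a zero in $P$. Its pieces are $P_\pm=P\cap\{\pm\ell\ge0\}$ and
$P_0=P\cap\{\ell=0\}$.

\begin{proposition}\label{prop:cut}
For every cut and every $n\ge1$,
\[
 \arho(\ov P)^n+\arho(\ov P_0)^n-\arho(\ov P_+)^n-\arho(\ov P_-)^n\equiv0.
\]
\end{proposition}

\begin{proof}
Every continuous concave function $f$ on $P$ satisfies
\[
 \max_Pf=\max\Bigl\{\max_{P_+}f,\ \max_{P_-}f\Bigr\},\qquad
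 \max_{P_0}f=\min\Bigl\{\max_{P_+}f,\ \max_{P_-}f\Bigr\}.
\]
The second identity holds because the segment between maximizers in $P_+$ and
$P_-$ meets $P_0$. Put $x=\arho(\ov P)$, $y=\arho(\ov P_+)$ and
$z=\arho(\ov P_-)$, and apply the identities to the maxima in \eqref{eq:rho}.
We find that $\arho(\ov P_0)=y+z-x$, and that the Green's functions of $x$ are
the maxima of those of $y$ and $z$.

We also find that the functions $h_P-h_{P_+}$ and $h_P-h_{P_-}$ are
non-negative with product zero. They are linear on each cone, so on each cone
one of them vanishes. Thus $\rho(P)-\rho(P_+)$ and $\rho(P)-\rho(P_-)$ are
effective and disjoint. Take $\ov H$ from Lemma~\ref{lem:integrable}. Then
Lemma~\ref{lem:max}(2), applied to $y+\pi^*\ov H$ and $z+\pi^*\ov H$, gives
$(x-y)(x-z)\equiv0$.

Finally, the polynomial $X^n+(Y+Z-X)^n-Y^n-Z^n$ vanishes for $X=Y$ and for
$X=Z$, so it is divisible by $(X-Y)(X-Z)$.
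\end{proof}

\section{Arithmetic bundle BKK}\label{sec:bkk}

For a test class $\beta$ of dimension $i\ge-t$ and an adelic polytope $\ov P$
with global roof function $\theta=\sum n_v\theta_v$, put
\[
 F_\beta(\ov P)=\frac{\arho(\ov P)^{t+i}\,\pi^*\beta}{(t+i)!},\qquad
 I_\beta(\ov P)=\frac1{i!}\int_P\bigl(\ac(m)+\theta(m)[\infty]\bigr)^i\beta\,dm,
\]
with $I_\beta=0$ for $i<0$. The integrand is the polynomial in $m$ and
$\theta(m)$ obtained by multilinear expansion. Both functions are well-defined
by Proposition~\ref{prop:pairing} and Lemma~\ref{lem:integrable}.
Theorem~\ref{thm:main} is the case $\beta=\gamma$ of the following statement.

\begin{theorem}\label{thm:bkk}
For every test class $\beta$ of dimension $i\ge-t$ we have $F_\beta=I_\beta$.
\end{theorem}

We first isolate the convex geometry that is needed.

\subsection{Growth of additive functions}

\begin{lemma}\label{lem:growth}
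Let $E$ be a real function on adelic polytopes such that
\begin{enumerate}
\item[(a)] $E(\ov P)=E(\ov P_+)+E(\ov P_-)-E(\ov P_0)$ for every cut;
\item[(b)] $E(\ov P+(m,a))=E(\ov P)$ for all $(m,a)\in M\times\R^V$;
\item[(c)] $|E(\ov P)|\le C_P(1+\|\ov P\|)$, where $C_P$ depends only on $P$.
\end{enumerate}
Then $E(k\ov\Delta)=o(k^{t+1})$ as $k\to\infty$, for every adelic polytope
$\ov\Delta$.
\end{lemma}

\begin{proof}
Identify $M$ with $\Z^t$. Cutting successively along the hyperplanes on which
one coordinate is an integer, we get from (a)
\[
 E(k\ov\Delta)=\sum_\Gamma(-1)^{t-\dim\Gamma}E(k\ov\Delta\cap\Gamma).
\]
Here $\Gamma$ runs over the closed faces of the tiling by unit cubes that meet
$k\Delta$. There are $O(k^t)$ of them. By (b) we may translate each piece
$k\ov\Delta\cap\Gamma$ to an adelic polytope $\ov Q$ such that $\Gamma$
becomes a face of $[0,1]^t$ and all roof functions vanish at some point of
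$Q$.

Only finitely many polytopes $Q$ arise as $k$ and $\Gamma$ vary. Indeed,
$\Delta$ is defined by finitely many inequalities
$\langle x,w_j\rangle\le b_j$ with $w_j\in N$ and $b_j\in\Z$. So $Q$ is cut
out of a face of $[0,1]^t$ by inequalities $\langle x,w_j\rangle\le b'_j$ with
the same $w_j$ and with $b'_j\in\Z$. Each $\langle\cdot,w_j\rangle$ is bounded
on the cube, which leaves finitely many possibilities.

Let $\epsilon_k$ be the largest oscillation of a roof function of $\ov\Delta$
on the intersection of $\Delta$ with a cube of side $1/k$. Then
$\|\ov Q\|\le k\epsilon_k$, and $\epsilon_k\to0$ by uniform continuity. Now
(c) gives $|E(k\ov\Delta)|\le O(k^t)(1+k\epsilon_k)=o(k^{t+1})$.
\end{proof}

\subsection{Proof of the formula}

\begin{proof}[Proof of Theorem~\ref{thm:bkk}]
We show by induction on $i$ that $E_\beta=F_\beta-I_\beta$ is zero. For
$i\le0$ this is Proposition~\ref{prop:formal}(3), since the toric divisor of
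$P$ has degree $t!\vol(P)$, see \cite[\S5.3]{Ful}. Let $i\ge1$. We check the
hypotheses of Lemma~\ref{lem:growth} for $E_\beta$.

(a) This holds for $F_\beta$ by Proposition~\ref{prop:cut}, and for $I_\beta$
because it is an integral.

(b) Put $\ov L=\ac(m)+(\deg a)[\infty]$. By \eqref{eq:rules} and
Proposition~\ref{prop:formal}(2), translation by $(m,a)$ has the effect of
adding $\pi^*\ov L$ to $\arho(\ov P)$. After a change of variable, it adds
$\ov L$ to the expression in parentheses in $I_\beta$. The binomial theorem,
applied to both, gives
\[
 E_\beta(\ov P+(m,a))=\sum_{j=0}^{t+i}\frac1{j!}\,E_{\ov L{}^j\beta}(\ov P).
\]
The test class $\ov L{}^j\beta$ has dimension $i-j$, so the terms with $j\ge1$
vanish by induction.

(c) The function $I_\beta$ is affine in $\theta$ because $[\infty]^2\equiv0$,
so it satisfies (c). For $F_\beta$, write
$\arho(\ov P)=(\arho(\ov P)+\pi^*\ov H)-\pi^*\ov H$ as in
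Lemma~\ref{lem:integrable}, write the factors $\ov L_j$ of $\beta$ as
differences of semipositive divisors, and expand. Replacing the roof functions
by zero moves $\arho(\ov P)$ by a distance of at most $\|\ov P\|$. Hence
\eqref{eq:lip} gives $|F_\beta(\ov P)-F_\beta(P,0)|\le C\|\ov P\|$, with $C$
independent of the roof functions.

Both $F_\beta$ and $I_\beta$ are homogeneous of degree $t+i$ under dilation,
by \eqref{eq:rules} and a change of variable. So Lemma~\ref{lem:growth} gives
\[
 k^{t+i}E_\beta(\ov\Delta)=E_\beta(k\ov\Delta)=o(k^{t+1}).
\]
As $i\ge1$, it follows that $E_\beta(\ov\Delta)=0$.
\end{proof}

\section{Heights and mixed intersection numbers}\label{sec:cons}

\begin{corollary}
For every integrable line bundle $\ov L$ on $B$,
\[
 \bigl(\arho(\ov\Delta)+\pi^*\ov L\bigr)^{t+g+1}
 =\frac{(t+g+1)!}{(g+1)!}
 \int_\Delta\bigl(\ov L+\ac(m)+\theta(m)[\infty]\bigr)^{g+1}dm.
\]
\end{corollary}

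\begin{proof}
Take $\gamma=1$ and sum the identities $F_{\ov L{}^j}/j!=I_{\ov L{}^j}/j!$
over $0\le j\le t+g+1$.
\end{proof}

In particular, the height of a compactified semiabelian variety is an integral
of heights of its abelian quotient, as in \cite[\S6]{Hul}.

Adelic polytopes are added by taking the Minkowski sum of the polytopes and
the sup-convolution of the roof functions. By \eqref{eq:rho}, $\arho$ is
additive. So Theorem~\ref{thm:bkk} shows that $I_\beta$ extends to a
homogeneous polynomial on formal differences of adelic polytopes, namely
$F_\beta$. Polarizing gives the mixed form of the theorem.

\begin{corollary}
Let $\beta$ be a test class of dimension $i\ge0$, and let
$\ov\Delta_1,\dots,\ov\Delta_{t+i}$ be adelic polytopes, where $t+i\ge1$. For
non-empty $J\subset\{1,\dots,t+i\}$ put
$\ov\Delta_J=\sum_{j\in J}\ov\Delta_j$, with global roof function $\theta_J$.
Then
\[
 i!\,\arho(\ov\Delta_1)\cdots\arho(\ov\Delta_{t+i})\,\pi^*\beta
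 =\sum_J(-1)^{t+i-|J|}\int_{\Delta_J}
 \bigl(\ac(m)+\theta_J(m)[\infty]\bigr)^i\beta\,dm.
\]
\end{corollary}

\begin{remark}
Theorem~\ref{thm:bkk} also holds for a real polytope $\Delta$ whose normal fan
is refined by $\Sigma$, with intersection numbers extended $\R$-linearly. Such
polytopes form a rational polyhedral cone, so $\Delta=\sum\lambda_jP_j$ with
$\lambda_j\ge0$ and rational polytopes $P_j$ in that cone. For rational
$q_j>\lambda_j$ the theorem applies to
$\ov\Delta+\sum(q_j-\lambda_j)(P_j,0)$. Now let $q\to\lambda$. The
intersection number is a polynomial in $q$ whose value at $\lambda$ is
$F_\beta(\ov\Delta)$, and the integral tends to $I_\beta(\ov\Delta)$ by
dominated convergence.
\end{remark}

\begin{thebibliography}{HKM20}

\bibitem[Ale17]{Ale}
S.~Alesker, \emph{Valuations on convex functions and convex sets and
Monge--Amp\`ere operators}, arXiv:1703.08778.

\bibitem[B{\l}o00]{Blo}
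Z.~B{\l}ocki, \emph{Equilibrium measure of a product subset of $\C^n$},
Proc. Amer. Math. Soc. 128 (2000), 3595--3599.

\bibitem[BPS14]{BPS}
J.~I. Burgos Gil, P.~Philippon and M.~Sombra, \emph{Arithmetic geometry of
toric varieties. Metrics, measures and heights}, Ast\'erisque 360 (2014).

\bibitem[Cha00]{CL}
A.~Chambert-Loir, \emph{Points de petite hauteur sur les vari\'et\'es
semi-ab\'eliennes}, Ann. Sci. \'Ecole Norm. Sup. (4) 33 (2000), 789--821.

\bibitem[CT01]{CLT}
A.~Chambert-Loir and Y.~Tschinkel, \emph{Torseurs arithm\'etiques et espaces
fibr\'es}, in: Rational points on algebraic varieties, Progr. Math. 199,
Birkh\"auser, 2001, 37--70.

\bibitem[Dem12]{Dem}
J.-P. Demailly, \emph{Complex analytic and differential geometry}, online
book, 2012.

\bibitem[FL17]{FL}
M.~Fulger and B.~Lehmann, \emph{Positive cones of dual cycle classes},
Algebr. Geom. 4 (2017), 1--28.

\bibitem[Ful93]{Ful}
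W.~Fulton, \emph{Introduction to toric varieties}, Ann. of Math. Stud. 131,
Princeton University Press, 1993.

\bibitem[Gao26]{Gao}
J.~Gao, \emph{Adelic intersection theory}, arXiv:2612.24895.

\bibitem[GS92]{GS}
H.~Gillet and C.~Soul\'e, \emph{An arithmetic Riemann--Roch theorem},
Invent. Math. 110 (1992), 473--543.

\bibitem[HKM20]{HKM}
J.~Hofscheier, A.~Khovanskii and L.~Monin, \emph{Cohomology rings of toric
bundles and the ring of conditions}, arXiv:2006.12043.

\bibitem[Hul24]{Hul}
N.~Hultberg, \emph{Arakelov geometry of toric bundles: Okounkov bodies and
BKK}, arXiv:2412.04169.

\bibitem[Jon96]{dJ}
A.~J. de Jong, \emph{Smoothness, semi-stability and alterations},
Publ. Math. IH\'ES 83 (1996), 51--93.

\bibitem[McM77]{McM}
P.~McMullen, \emph{Valuations and Euler-type relations on certain classes of
convex polytopes}, Proc. London Math. Soc. (3) 35 (1977), 113--135.

\bibitem[PK92]{PK}
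A.~V. Pukhlikov and A.~G. Khovanskii, \emph{Finitely additive measures of
virtual polyhedra}, Algebra i Analiz 4 (1992), no.~2, 161--185.

\bibitem[RG71]{RG}
M.~Raynaud and L.~Gruson, \emph{Crit\`eres de platitude et de
projectivit\'e}, Invent. Math. 13 (1971), 1--89.

\bibitem[Sal66]{Sal}
G.~T. Sallee, \emph{A valuation property of Steiner points},
Mathematika 13 (1966), 76--82.

\bibitem[Zha95]{Zha}
S.-W. Zhang, \emph{Small points and adelic metrics},
J. Algebraic Geom. 4 (1995), 281--300.

\end{thebibliography}

\end{document}
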